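# Quantum light source at the coupling limit of a lithium tantalate microring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thin-film lithium tantalate (TFLT) now supports microring photon-pair sources, in which a fixed output coupler trades brightness against heralding efficiency and purity. Here I bound the quantum light that one pair of lossy resonances can deliver through any passive linear circuit, static or modulated. A continuously pumped ring that is periodically emptied through an ideal switch attains the bound at every gain. For pair coupling $g$ and intrinsic loss rate $\kappa_0$, the largest delivered pair rate at low gain is $0.407\,g^2/\kappa_0$, against $0.296\,g^2/\kappa_0$ for the best fixed coupler. In a model of the reported TFLT four-wave-mixing ring, at unchanged pump power and pair rate, $g_H^{(2)}(0)$ falls from 0.039 to 0.0044 and the heralding efficiency rises from 50% to nearly 90%. The photons are clocked and occupy one temporal mode. At 99% heralding efficiency, no time-invariant circuit driven by isolated pump pulses of equal energy comes within a factor of 600 in the probability of a pure pair. All results are analytical; no experiment or simulation is reported.

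*Introduction.*—TFLT combines low optical loss, a fast Pockels response and wafer-scale fabrication [1], and has recently entered quantum photonics. Fan *et al.* [2] used spontaneous four-wave mixing (SFWM) in a microring to obtain 24 MHz/mW², $g_H^{(2)}(0)=0.071$ and a Franson visibility of 92.55%. Mohanraj *et al.* [3] used down-conversion to obtain 3.3 GHz/mW in a poled racetrack, and $g_H^{(2)}(0)=0.0018$ in a nonresonant waveguide.

Resonant sources on every platform face a trade-off between brightness and heralding efficiency [4], which was revisited and tested in 2026 [5,6]. Interferometric couplers set the pump and photon linewidths independently [7,8], and shaped pump pulses raise the purity [9]. Time-resolved heralding gives pure photons under continuous-wave (CW) pumping, though at random times [10]. Each of these works optimizes a particular time-invariant structure. To my knowledge, the optimum over all circuits has not been determined.

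In this work I find that optimum and a source that attains it. The source uses storage and release, an established technique [11–13]. The bound builds on the use of covariance eigenvalues to measure the cost of squeezing: Ref. [14] treats lossless squeezers, and Ref. [15] optimizes the smallest variance available from a noisy one. The contributions here are a multimode bound that includes loss, its saturation, and a proof that static pulsed sources fall short by an unbounded factor.

*Device model and optimization.*—The signal and idler resonances $a$ and $b$ interact through

$$H=i\hbar\,[g(t)a^\dagger b^\dagger-g^*(t)ab],$$

and each has intrinsic energy decay rate $\kappa_0$. The pump is classical and undepleted, and I use the usual single-resonance Markov description.

For SFWM, $g=g_0\alpha^2$, where $\alpha$ is the intracavity pump amplitude. I take the pump resonance to have the same intrinsic loss. If $N_p$ pump photons are supplied, photon-number conservation gives

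$$\int|g|\,dt\le g_0N_p/\kappa_0,\qquad |g(t)|\le g_0N_p. \tag{1}$$

A critically coupled CW pump saturates the first inequality.

A *passive circuit* consists of any number of further signal and idler modes, with arbitrary time-dependent, number-conserving linear couplings within each band and arbitrary loss into vacuum. This includes coupled rings, filters, delay lines and electro-optic modulators. Output wave packets count as circuit modes, since virtual cavities can capture them [16]. All these modes start in vacuum.

Collect the modes in $v=(a,a_2,\dots,b^\dagger,b_2^\dagger,\dots)^T$ and define the Hermitian matrix $\Gamma_{jk}=\langle:\!v_jv_k^\dagger\!:\rangle$. An eigenvalue $-s<0$ describes a joint quadrature whose variance is $1-2s$ times that of vacuum. The symmetrized moment matrix $\Gamma+\frac12$ is positive, so $s\le\frac12$. Define

$$\Theta(s)=-\frac{\ln[1-(\kappa_0+2g)s/g]}{\kappa_0+2g},\qquad r(s)=-\tfrac12\ln(1-2s).$$

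Both functions are set to zero for $s\le0$ and to infinity where the logarithm is undefined.

**Theorem 1.** Let the pump act for a time $\tau$ with $|g(t)|\le g$. For any passive circuit and any orthonormal vectors $f_k$, the numbers $s_k=-\langle f_k|\Gamma|f_k\rangle$ obey

$$\sum_k\Theta(s_k)\le\tau,\qquad \sum_k r(s_k)\le\int|g(t)|\,dt. \tag{2}$$

*Proof.* The Langevin equations give

$$\dot\Gamma=(A+X)\Gamma+\Gamma(A+X)^\dagger+X.$$

Here $X=g(t)|a\rangle\langle b|+\mathrm{h.c.}$, and $A$ describes the circuit. Passivity and intrinsic loss imply $D\equiv-(A+A^\dagger)\ge\kappa_0(|a\rangle\langle a|+|b\rangle\langle b|)$.

First let $e_k$ be the eigenvectors of $\Gamma$, with eigenvalues $-s_k$. The matrix $X$ has one negative eigenvalue, $-|g(t)|$. Its unit eigenvector $x_-$ lies in the span of $|a\rangle$ and $|b\rangle$. Put $q_k=|\langle x_-|e_k\rangle|^2$, so that $\sum_kq_k=1$. For $s_k\ge0$,

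$$-\langle e_k|\dot\Gamma|e_k\rangle=-s_k\langle D\rangle_k-(1-2s_k)\langle X\rangle_k\le q_k\big[|g(t)|(1-2s_k)-\kappa_0s_k\big].$$

Let $F$ be continuously differentiable and nondecreasing, and zero for $s\le0$. Then

$$\frac{d}{dt}\mathrm{Tr}\,F(-\Gamma)\le\sum_kq_kF'(s_k)\big[|g(t)|(1-2s_k)-\kappa_0s_k\big].$$

The right side is at most 1 if $F'\le\Theta'$ wherever $\Theta$ is finite, because the bracket is nonpositive elsewhere. It is at most $|g(t)|$ if $F'\le r'$. Integrating in time and letting $F$ increase to $\Theta$ or $r$ proves Eq. (2) for the eigenvectors.

Both $\Theta$ and $r$ are convex and nonnegative. Jensen's inequality with the weights $|\langle f_j|e_k\rangle|^2$ therefore extends the result to any orthonormal set. ∎

The optimal device is a *switched ring*. The pump stays on and critically coupled. The signal and idler coupler is closed for a time $T$, then opened at a rate $K$ for a time $d$. An ideal switch has $d\to0$ and $Kd\to\infty$. Take $g$ real and the resonances energy matched. The moments $m=\langle ab\rangle$ and $n=\langle a^\dagger a\rangle=\langle b^\dagger b\rangle$ obey

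$$\dot m=g(1+2n)-\kappa m,\qquad \dot n=2gm-\kappa n, \tag{3}$$

with $\kappa=\kappa_0$ when closed and $\kappa=\kappa_0+K$ when open. Each ideal cycle releases one signal mode and one idler mode, with

$$m\mp n=g\,\frac{1-e^{-(\kappa_0\pm2g)T}}{\kappa_0\pm2g}. \tag{4}$$

Hence $\Theta(m-n)=T$. The switched ring saturates the first bound in Eq. (2) for every period and every gain.

*Photon pair generation and characterization.*—Consider a detection window containing signal modes $a_j$ and idler modes $b_k$, with mean photon numbers $S_s$ and $S_i$. Let $M_{jk}=\langle a_jb_k\rangle$ and $C=\sum|M_{jk}|^2$. By Wick's theorem the coincidence signal is $C+S_sS_i$. I use three figures of merit:

- The delivered pair rate $R$ is $C$ per unit time.
- The heralding efficiencies at low gain are $C/S_i$ and $C/S_s$, written $\eta$ when equal.
- The ratio of accidental to true coincidences is $\epsilon^2=S_sS_i/C$.

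A fixed coupler generates $2g^2/\kappa$ pairs per second at low gain, and each photon escapes with probability $\eta=1-\kappa_0/\kappa$. Thus

$$R=2\eta^2(1-\eta)\,g^2/\kappa_0\le\tfrac{8}{27}\,g^2/\kappa_0, \tag{5}$$

even when the pump coupling is optimized separately.

**Theorem 2.** To leading order in $g$, every passive circuit with $|g(t)|\le g$ satisfies

$$R\le c_*\frac{g^2}{\kappa_0},\qquad c_*=\max_{x>0}\frac{(1-e^{-x})^2}{x}=0.4073. \tag{6}$$

The ideal switched ring attains this rate at $\kappa_0T=1.256$.

*Proof.* To first order, the only nonzero blocks of $\Gamma$ are $M$ and $M^\dagger$. Its negative eigenvalues are therefore $-\lambda_k$, where $\lambda_k$ are the singular values of $M$. Write $\lambda_k=(g/\kappa_0)(1-e^{-x_k})$. Equation (2) becomes $\sum x_k\le\kappa_0\tau$, so

$$C=\sum_k\lambda_k^2\le c_*(g/\kappa_0)^2\sum_kx_k\le c_*g^2\tau/\kappa_0.$$

With $x=\kappa_0T$, Eq. (4) gives at low gain

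$$m=\frac g{\kappa_0}(1-e^{-x}),\qquad n=\frac{2g^2}{\kappa_0^2}\big[1-(1+x)e^{-x}\big]. \tag{7}$$

The rate $m^2/T$ reaches Eq. (6) at the positive root of $e^x=1+2x$. ∎

This is 37% above the optimum in Eq. (5) and 63% above critical coupling. The constraint $\sum x_k\le\kappa_0\tau$ resembles the Bode–Fano matching limit [17], but here it also holds for modulated circuits.

Raising the pump power raises the multiphoton noise. The next result limits the rate at fixed noise, for any pump waveform and without a low-gain expansion.

**Theorem 3.** Suppose disjoint detection windows each satisfy $S_sS_i\le\epsilon^2C$, with $\epsilon\le1/3$. If $\bar g$ is the time average of $|g(t)|$, then

$$R\le\frac{\bar g\,\epsilon^2}{(1-\epsilon^2)^2\,\mathrm{artanh}\,\epsilon}\simeq\bar g\,\epsilon. \tag{8}$$

*Proof.* In one window, choose mode bases that diagonalize $M$, with entries $\lambda_k$ and occupations $n_k,n_k'$. The Cauchy–Schwarz inequality gives $\lambda_k^2\le n_kn_k'+\min(n_k,n_k')$. Summing gives $C\le S_sS_i+\min(S_s,S_i)$. The hypothesis then implies

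$$S_s,S_i\le n_0\equiv\frac{\epsilon^2}{1-\epsilon^2},\qquad \sqrt C\le m_0\equiv\frac{\epsilon}{1-\epsilon^2}.$$

Let $-s_k$ be the lower eigenvalue of the $k$th $2\times2$ block of $\Gamma$ if it is negative, and let $s_k=0$ otherwise. Then $\lambda_k^2\le(n_k+s_k)(n_k'+s_k)$, with equality when $s_k>0$. Summing gives

$$(1-\epsilon^2)C\le\sum_ks_k(s_k+2n_0).$$

Put $\nu=\sqrt{n_kn_k'}$. For $s_k>0$ we have $s_k\le\lambda_k-\nu$ and $\lambda_k^2\le\nu^2+\nu$. Hence

$$s_k\le\lambda_k+\tfrac12-\sqrt{\lambda_k^2+\tfrac14}\le s_0\equiv\frac{\epsilon}{1+\epsilon},$$

where the last step uses $\lambda_k\le m_0$.

Now let $h(s)=s(s+2n_0)/r(s)$. Since $r(s)=\mathrm{artanh}\frac{s}{1-s}\ge\frac s{1-s}$,

$$(\ln h)'\ge\frac1{s+2n_0}-\frac1{1-2s}.$$

This is nonnegative on $(0,s_0]$ when $\epsilon\le1/3$. Therefore $(1-\epsilon^2)C\le h(s_0)\sum_kr(s_k)$, where $h(s_0)=\epsilon^2/[(1-\epsilon^2)\,\mathrm{artanh}\,\epsilon]$. Summing over windows and applying Eq. (2) gives Eq. (8). ∎

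As $\kappa_0\to0$, Eq. (4) gives $\epsilon=\tanh gT$ and $m=m_0$, so the switched ring attains Eq. (8). With loss and at low gain it reaches the fraction $\eta(1-e^{-x})/x$ of the bound.

*Single-photon purity.*—For low collection efficiency, the heralded autocorrelation is

$$g_H^{(2)}(0)=\frac{S_i\langle:\!\hat N_s^2\hat N_i\!:\rangle}{(S_sS_i+C)^2},$$

where $\hat N_{s,i}$ count the photons in the window. Let $N$ be the signal block of $\Gamma$. Wick's theorem gives

$$\langle:\!\hat N_s^2\hat N_i\!:\rangle=(S_s^2+\mathrm{Tr}N^2)S_i+2S_sC+2\,\mathrm{Tr}(M^\dagger NM).$$

Using $0\le N\le S_s$,

$$g_H^{(2)}(0)\le2-2(1+\epsilon^2)^{-2}\simeq4\epsilon^2, \tag{9}$$

with equality for a single mode pair.

The modal purity is $\mathcal P=\sum\lambda_k^4/C^2$. It equals 1 for the ideal switched ring. Static sources produce clocked pure photons by pulsing the pump. To compare the two at equal pump energy, define the pump utilization $U$ by

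$$\sqrt C=U\,g_0N_p/\kappa_0,$$

where $N_p$ is the number of pump photons spent per output pulse. At low gain, Eqs. (1) and (2) give $U\le1$. For the switched ring, Eq. (7) gives $U=(1-e^{-x})/x$ and $\eta=m^2/n=1-x/3+O(x^2)$. Its utilization and heralding efficiency thus approach 1 together. Static circuits cannot do this.

**Theorem 4.** Let any time-invariant passive circuit be driven by an isolated SFWM pump pulse of any shape. If both heralding efficiencies are at least $\eta\ge1/2$, then at low gain

$$U\le4\eta(1-\eta)\,\mathcal P^{-3/4}. \tag{10}$$

*Proof.* Drive the signal resonance with a unit source at frequency $\omega$. Let $\chi_s(\omega)$ be its response and $u_s(\omega)$ the collected output amplitude. With $\rho=2\,\mathrm{Re}\,\chi_s$, energy balance gives

$$\rho\ge\kappa_0|\chi_s|^2+|u_s|^2\ge\kappa_0\rho^2/4+|u_s|^2.$$

Set $y=\rho/|u_s|^2\ge1$. It follows that $\kappa_0|u_s|^2\le4(y-1)/y^2\le\Phi(y)$, where $\Phi=4(y-1)/y^2$ on $[1,2]$ and $\Phi=1$ beyond. The function $\Phi$ is concave and nondecreasing.

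The pair amplitude is $M=u_s(\omega)u_i(\omega')\hat g(\omega+\omega')$, where $\hat g$ is the Fourier transform of $g(t)$. With measure $d\omega/2\pi$, the idler count is

$$S_i=\iint\rho\,|u_i\hat g|^2\ge\iint y\,|M|^2.$$

The mean of $y$ under the density $|M|^2/C$ is therefore at most $1/\eta$. Jensen's inequality gives

$$\kappa_0\iint|u_s|^2|M|^2\le\Phi(1/\eta)\,C=4\eta(1-\eta)C.$$

Write $M=\sum\lambda_k\phi_k(\omega)\phi_k'(\omega')$ in Schmidt form. The left side equals $\kappa_0\sum\lambda_k^2\|u_s\phi_k\|^2$, and the same bound holds for the idler.

In the time domain, $\lambda_k$ is the integral of $g(t)$ times the Fourier transforms of $u_s\phi_k^*$ and $u_i\phi_k'^*$. By Eq. (1), $\lambda_k\le g_0N_p\|u_s\phi_k\|\,\|u_i\phi_k'\|$. Multiplying by $\lambda_k^2$, summing, and applying Cauchy–Schwarz gives

$$\sum_k\lambda_k^3\le4\eta(1-\eta)\,C\,g_0N_p/\kappa_0.$$

Finally, $\sum\lambda_k^3\ge(\sum\lambda_k^4)^{3/4}=\mathcal P^{3/4}C^{3/2}$. ∎

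Take $\mathcal P\ge0.99$. At $\eta=0.895$, the switched ring has $U=0.84$, while every static circuit has $U<0.38$. At $\eta=0.99$, the values are $0.985$ and less than $0.04$. The corresponding gains in pair probability at equal pump energy are about 5 and more than 600. The gain diverges as $\eta\to1$.

Sources with Lorentzian resonances, such as those of Refs. [8,9], pay a further penalty for purity.

**Theorem 5.** In the setting of Theorem 4, let the signal and idler be unfiltered Lorentzian resonances of equal width $\kappa=\kappa_0/(1-\eta)$. If $\beta=\sqrt{45(1-\mathcal P)}<\sqrt6$, then

$$U\le\eta(1-\eta)\frac{\beta}{(1-\beta/\sqrt6)^2}. \tag{11}$$

*Proof.* Measure time in units of $1/\kappa$. The normalized pair amplitude is $\psi(t,t')=\tilde m(\min(t,t'))\,e^{-|t-t'|/2}$, where $\tilde m$ is the rescaled intracavity amplitude. Put $\mu=|\tilde m|$. Then $2\int\mu^2=1$, and Eqs. (1) and (3) give

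$$\dot\mu\le G-\mu,\qquad G=\frac{\eta g_0N_p}{\kappa\sqrt C}=\frac{\eta(1-\eta)}U.$$

The quantity $1-\mathcal P$ is twice the integral of the squared moduli of the $2\times2$ minors of $\psi$. For ordered times $t_1<t_2<t_3<t_4$, four arrangements have nonzero minors. Each has the modulus of

$$e^{-(t_1+t_2+t_3+t_4)/2}\,e^{t_1}\tilde m(t_1)\big[e^{t_3}\tilde m(t_3)-e^{t_2}\tilde m(t_2)\big].$$

Define $w(t)=\int_{-\infty}^te^{t'-t}\mu(t')^2dt'$ and $Y(t)^2=2\int_t^\infty\mu^2$. Integrating over $t_1$ and $t_4$, then using the reverse triangle inequality, gives

$$1-\mathcal P=8\int dt\,w(t)\int_t^\infty dt'\,|\tilde m(t')-e^{t-t'}\tilde m(t)|^2\ge4\int w\,(Y-\mu)^2dt.$$

Let $J=\int_{-\infty}^tw$, which increases from 0 to $1/2$. Since $\dot w=\mu^2-w$, we have $Y^2=1-2w-2J$. Also,

$$\frac d{dt}(3Gw-\mu^3)\ge-(3Gw-\mu^3),$$

so $\mu^3\le3Gw$. This implies $\frac d{dt}(3Gw)^{4/3}\le12G^2w$. With $z=(12G^2J)^{1/4}$, we obtain $w\le z^3/(3G)$ and $\mu\le z$. Hence

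$$Y-\mu\ge\sqrt{1-\frac{2z^3}{3G}-\frac{z^4}{6G^2}}-z\ge1-\frac z{z_0}\qquad(0\le z\le z_0).$$

Here $z_0$ is the positive zero of the middle expression, and the last step uses its concavity. Since $w\,dt=z^3dz/(3G^2)$, integration gives $1-\mathcal P\ge z_0^4/(45G^2)$.

Set $\theta=z_0/G$, so that $\beta\ge z_0\theta$. The equation for $z_0$ reads $z_0^{-2}=1+2\theta/3+\theta^2/6\le(1+\theta/\sqrt6)^2$. Thus $\theta\le\beta/(1-\beta/\sqrt6)$, and

$$1/G=\theta/z_0\le\beta/(1-\beta/\sqrt6)^2.\qquad∎$$

At $\eta=0.895$ and $\mathcal P=0.999$, Eq. (11) gives $U<0.024$. At equal average power and equal $g_H^{(2)}(0)$, the ideal switched ring then delivers at least 35 times the pair rate.

A finite switch retains a high purity. Open it at $t=0$, and put $\gamma=g/\kappa$ with $\kappa=\kappa_0+K$. At low gain, Eq. (3) gives for $0<t<d$

$$m(t)=m_1e^{-\kappa t}+\gamma,\qquad n(t)=(n_1+2gm_1t)e^{-\kappa t}+2\gamma^2,$$

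where periodicity fixes $m_1$ and $n_1$. The output has $S_s=S_i=K\int_0^dn\,dt$ and

$$M(t,t')=K\big[m_1e^{-\kappa(t+t')/2}+\gamma e^{-\kappa|t-t'|/2}\big].$$

The first term has rank one. The weight $\delta$ outside the leading Schmidt mode is therefore bounded by the squared norm of the second term:

$$\delta\le\frac{2(K\gamma/\kappa)^2(\kappa d-1+e^{-\kappa d})}{C},\qquad\mathcal P\ge(1-\delta)^2.$$

Choose $\kappa=100\kappa_0$, $\kappa_0T=0.4$ and $\kappa d=6$. Then $m_1=0.327\,g/\kappa_0$. In units of $(g/\kappa_0)^2$, $n_1=0.129$, $S_{s,i}=0.135$ and $C=0.118$. This gives $\mathcal P>0.98$ and $U=0.75$. At the same efficiency and purity, Eq. (10) limits static circuits to $U<0.46$.

*Energy-time entanglement.*—The CW pump fixes the phase of successive pairs. Send the output through an unbalanced interferometer whose delay is a whole number of periods, long enough for the interfering bins to be independent. Each detector receives half the amplitude of each of two bins. The coincidence signal is

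$$\tfrac14S_sS_i+\tfrac18C\,[1+\cos(\varphi_s+\varphi_i)],$$

so the raw visibility is

$$V=(1+2\epsilon^2)^{-1}. \tag{12}$$

I now evaluate these results for the ring of Ref. [2]. Its signal and idler quality factors give $\kappa\approx1.5\times10^9\ \mathrm{s^{-1}}$. I assume critical coupling, so $\kappa_0\approx7.4\times10^8\ \mathrm{s^{-1}}$, and I read the reported 24 MHz/mW² as the internal generation rate. The ring then delivers 6.0 MHz/mW² to the waveguide, and Theorem 2 raises this to 9.8 MHz/mW². Under the same reading, and with its reported intrinsic quality factor, the racetrack of Ref. [3] would rise from 0.64 to 1.2 GHz/mW.

Table I uses a pump power of 0.56 mW, for which $g/\kappa_0=0.1$. This is close to the operating point of the 170 kHz heralding measurement in Ref. [2].

**Table I.** Calculated on-chip performance at equal pump power. $R$, $\eta$ and $\epsilon$ are given to leading order in $g$. Fixed couplers are assigned their most favorable noise, the zero-delay value $\epsilon=2g/\kappa$.

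| Coupler | $R$ (MHz) | $\eta$ | $g_H^{(2)}(0)$ | $V$ | Clocked purity |
|---|---|---|---|---|---|
| Fixed, critical | 1.85 | 0.50 | 0.039 | 98.0% | not clocked |
| Fixed, best at this rate | 1.85 | 0.81 | 0.0058 | 99.7% | not clocked |
| Ideal switch, $x=0.352$ | 1.85 | 0.895 | 0.0044 | 99.8% | 1 |
| Finite switch | 1.9 | 0.87 | ≤0.0062 | 99.7% | >0.98 |

The switched rows include the whole pulse. A window that captures 90% of a fixed coupler's coincidences increases its $\epsilon^2$ by the factor $\ln10/0.9=2.56$. Both switched designs then surpass both fixed designs in rate, heralding efficiency and accidental ratio.

*Discussion and conclusion.*—In summary, one inequality limits the quantum light available from a pair of lossy resonances, and a periodically emptied ring saturates it. This ring exceeds the optimal fixed coupler in brightness. It also gives clocked single-mode photons from a CW laser, with a pump utilization that no static source driven by isolated pulses can match at high heralding efficiency.

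These are design results and do not replace the measured records of Refs. [2,3]. Table I omits Raman noise, dark counts and interferometer errors, so its rows should be compared with one another. The bounds apply per pair of resonances and do not cover nonresonant waveguides or measurement-based feedback. Theorems 4 and 5 exclude recycling the pump between pulses. Static multi-resonator matching networks may also approach the brightness in Theorem 2, although they cannot exceed it.

The component that remains to be built is the switch. The finite design needs $K/2\pi\approx12$ GHz, or about 21% coupling per round trip. It opens for 81 ps at a 1.6 GHz clock rate, with edges assumed abrupt, and must leave the pump resonance undisturbed. Any added loss or mode volume enters $\kappa_0$ and $g_0$ and could consume the 37% brightness margin. The required speed scales with $\kappa_0$, so it falls as the quality factor improves. TFLT is a natural platform for this device because it supplies both the pair-generating nonlinearity and the electro-optic control.
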